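\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{known}{Proposition}
\renewcommand{\theknown}{\Alph{known}}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S^{mn-1}}
\newcommand{\wh}{\widehat}

\begin{document}

\title[A short proof for multilinear rough singular integrals]
{A short proof of the optimal bounds for multilinear rough singular integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dosidis and Slav\'ikov\'a that the
$m$-linear singular integral with kernel $\Omega(y/|y|)|y|^{-mn}$, where
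$\Omega\in L^q(\Sp)$ has mean zero and $q>1$, is bounded in the optimal range
of Lebesgue exponents. The proof needs only linear Littlewood--Paley theory,
classical maximal inequalities and complex interpolation.
\end{abstract}

\maketitle

\section{Introduction}

Calder\'on and Zygmund \cite{CZ} showed that the linear operator
\[
f\mapsto \mathrm{p.v.}\int_{\R^n}\frac{\Omega(y/|y|)}{|y|^n}f(\cdot-y)\,dy
\]
is bounded on $L^p(\R^n)$, $1<p<\infty$, whenever $\Omega\in L\log L$ has mean
zero. For $\Omega\in L^q$ with $q>1$, Duoandikoetxea and Rubio de Francia
\cite{DR} found a short argument. One splits the operator dyadically in space
and in frequency, and interpolates an $L^2$ bound that decays with $L^p$ bounds
that are merely uniform.

The purpose of this note is to give an argument of the same kind for
\[
T_\Omega(f_1,\dots,f_m)(x)=\mathrm{p.v.}\int_{\R^{mn}}K(y)
\prod_{i=1}^m f_i(x-y_i)\,dy,\qquad K(y)=\frac{\Omega(y/|y|)}{|y|^{mn}}.
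\]
Here $y=(y_1,\dots,y_m)\in(\R^n)^m$, and $\Omega$ has mean zero with respect to
the surface measure $\sigma$ on $\Sp$. We look for bounds
$L^{p_1}\times\dots\times L^{p_m}\to L^p$, always with
$\frac1p=\sum_{i=1}^m\frac1{p_i}$.

Kernels with some regularity were treated in \cite{CM,KS,GT}. For $m=2$ and
bounded $\Omega$, the whole range $1<p_1,p_2<\infty$ was obtained by Grafakos,
He and Honz\'ik \cite{GHH} through a wavelet expansion of the multiplier. For
$\Omega\in L^q$ the correct bilinear range is $\frac1p+\frac1q<2$. It was
reached for $q>4/3$ in \cite{HP}, following \cite{GHS}, and for all $q>1$ by
Dosidis and Slav\'ikov\'a \cite{DS}.

For general $m$, let $\mathcal H^m(q)$ be the set of all $t\in(0,1)^m$ such that
\begin{equation}\label{eq:H}
\sum_{i\in J}t_i+\frac{|J|-1}{q}<|J|
\qquad\text{for every nonempty }J\subset\{1,\dots,m\}.
\end{equation}
The following is the main theorem of \cite{DS}. The case $q\ge2$ had been
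settled in \cite{GHHP2}, starting from the wavelet estimates of \cite{GHHP1}.

\begin{theorem}[{\cite[Theorem 2]{DS}}]\label{th:main}
Let $m,n\ge1$, $1<q\le\infty$ and
$(\frac1{p_1},\dots,\frac1{p_m})\in\mathcal H^m(q)$. There is a constant
$C=C(n,p_1,\dots,p_m,q)$ such that
\[
\|T_\Omega(f_1,\dots,f_m)\|_{L^p(\R^n)}\le
C\|\Omega\|_{L^q(\Sp)}\prod_{i=1}^m\|f_i\|_{L^{p_i}(\R^n)}
\]
for all $\Omega\in L^q(\Sp)$ of mean zero and all Schwartz functions $f_i$.
\end{theorem}

The estimate fails at every other point of $(0,1)^m$, by
\cite[Proposition 3]{DS}; we do not revisit that counterexample.

The proof in \cite{DS} rests on the wavelet estimates, multilinear
Calder\'on--Zygmund theory, an extension argument from \cite{GHHP2}, and
logarithmic bounds for shifted maximal and square functions. For $m=2$, Bhojak
and Shrivastava \cite{BS} replaced the wavelets by local Fourier series and a
counting argument, while keeping the shifted square functions and the bilinear
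Calder\'on--Zygmund argument. Cao, Du and Yabuta \cite{CDY} recovered
Theorem~\ref{th:main} from sparse bounds, whose proof builds on the decay
estimates of \cite{DS,GHH}. For $p\ge1$, Cen \cite{Cen} recently showed that
$\Omega\in L\log L$ suffices, even for maximal truncations.

The proof below covers all $m$ and the entire range, including $p<1$. It uses no
wavelet or Fourier series expansion, no shifted operators and no multilinear
Calder\'on--Zygmund theory. Two elementary observations take their place. The
pointwise inequality \eqref{eq:pointwise} reduces a uniform bound for
$\Omega\in L^1$ to the one-dimensional maximal theorem. The application
\eqref{eq:holder} of H\"older's inequality turns the Fourier decay of the kernel
into decay of the multilinear operator.

Several ideas are borrowed. The general plan is that of \cite{DR}, and the
frequency splitting and Claim~\ref{c:bounded} follow the usual paraproduct proof
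of the Coifman--Meyer theorem; see \cite[Section 7.5]{GM}. Interpolation in
$\Omega$ with an endpoint at $L^1$ is taken from \cite{DS}. Directional maximal
functions were applied to the positive maximal analogue of $T_\Omega$ in
\cite{BH}. For $m=2$, a high-frequency estimate like Lemma~\ref{l:single} is
the key step of \cite{BS}. Local $L^2$ norms and Young-type inequalities in
frequency, which underlie our proof of that lemma, were used for
pseudodifferential operators by Kato, Miyachi and Tomita \cite{KMT}. Finally,
the closest relative of Propositions~\ref{pr:L1} and~\ref{pr:decay} is
\cite[Proposition 2.1]{Cen}, where radial averaging already removes the
logarithmic losses and decay comes from a local Fourier estimate. Our
contribution lies in the short proofs of these two propositions and in the
direct passage from them to all of $\mathcal H^m(q)$.

Section~\ref{S:red} deduces Theorem~\ref{th:main} from
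Propositions~\ref{pr:L1} and~\ref{pr:decay}, which are proved in
Sections~\ref{S:L1} and~\ref{S:decay}.

\section{Reductions}\label{S:red}

Implicit constants depend only on $m$, $n$, the exponents and the fixed cutoff
functions. A prime denotes the conjugate exponent, and
$\wh f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}dx$.

We first decompose in space. Fix a smooth $\rho\ge0$ supported in $[\frac12,2]$
with $\sum_{k\in\Z}\rho(2^kr)=1$ for $r>0$. Let $A_k$ be the $m$-linear operator
with kernel $K_k(y)=K(y)\rho(2^k|y|)$. In polar coordinates,
\begin{equation}\label{eq:polar}
A_k(g_1,\dots,g_m)(x)=\int_{\Sp}\Omega(\theta)\int_{1/2}^2
\prod_{i=1}^m g_i(x-2^{-k}r\theta_i)\,\rho(r)\frac{dr}r\,d\sigma(\theta).
\end{equation}

Next we decompose in frequency. Fix a smooth $\varphi$ on $\R^n$ which equals
$1$ on the unit ball and vanishes outside the ball of radius $2$. The dyadic
dilates of
\[
\Psi(\xi)=\prod_{i=1}^m\varphi(\xi_i)-\prod_{i=1}^m\varphi(2\xi_i)
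\]
sum to $1$ on $\R^{mn}\setminus\{0\}$. Put
\[
\psi_1=\varphi-\varphi(2\,\cdot),\qquad
\psi_2=\varphi(2\,\cdot)-\varphi(8m\,\cdot),\qquad
\psi_3=\varphi(8m\,\cdot).
\]
Since $\varphi=\psi_1+\psi_2+\psi_3$ and $\varphi(2\,\cdot)=\psi_2+\psi_3$, the
function $\Psi$ is the sum of the finitely many products
$\phi_1(\xi_1)\cdots\phi_m(\xi_m)$ with $\phi_i\in\{\psi_1,\psi_2,\psi_3\}$ in
which $\psi_1$ occurs at least once.

Fix one such product, and choose an even $\phi_0\in C_c^\infty(\R^n)$ with
$\phi_0(\xi_1+\dots+\xi_m)=1$ on its support. If only one factor differs from
$\psi_3$, then $\frac14\le|\xi_1+\dots+\xi_m|\le4$ on the support, and we take
$\phi_0$ to vanish near the origin. Both $\psi_1$ and $\psi_2$ vanish near the
origin as well. Hence in all cases there is a set $E\subset\{0,1,\dots,m\}$ with
\[
|E|=2\qquad\text{and}\qquad \phi_l=0\text{ near the origin for }l\in E.
\]
Set $s_i=2$ for $i\in E$ and $s_i=\infty$ for the other $i\in\{0,\dots,m\}$, so
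that $\sum_{i=0}^m1/s_i=1$.

For $j\in\Z$ and a positive integer $N$, define
\[
T_j(f_1,\dots,f_m)=\sum_{|k|\le N}A_k(g_{1,k},\dots,g_{m,k}),
\qquad \wh{g_{i,k}}=\phi_i(2^{-j-k}\,\cdot)\wh{f_i}.
\]
We shall prove estimates, uniform in $N$, of the form
\begin{equation}\label{eq:goal}
\|T_j(f_1,\dots,f_m)\|_p\lesssim
2^{-\delta|j|}\|\Omega\|_q\prod_{i=1}^m\|f_i\|_{p_i}.
\end{equation}
Theorem~\ref{th:main} follows once \eqref{eq:goal} is known, for its exponents,
with some $\delta>0$. Indeed, for Schwartz functions $f_i$, dominated convergence
on the Fourier side shows that the sum of $T_j(f_1,\dots,f_m)$ over $j$ and over
the finitely many products equals $\sum_{|k|\le N}A_k(f_1,\dots,f_m)$ pointwise.
Since $\Omega$ has mean zero, this tends pointwise to $T_\Omega(f_1,\dots,f_m)$
as $N\to\infty$. One concludes by the subadditivity of
$\|\cdot\|_p^{\min(1,p)}$ and Fatou's lemma.

We define $T_j$ for an arbitrary $\Omega\in L^1$ by first subtracting the mean
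of $\Omega$, which at most doubles each $L^q$ norm. Then $T_j$ is
$(m+1)$-linear in $(\Omega,f_1,\dots,f_m)$. For fixed $j$ and $N$ it maps
$L^1\times L^{p_1}\times\dots\times L^{p_m}$ continuously into $L^\infty$. By
density and Fatou's lemma, it is therefore enough to consider simple functions
$\Omega,f_i$ of bounded support, and \eqref{eq:goal} is understood in this sense
from now on. The $g_{i,k}$ are then Schwartz functions. If $f_0$ is one more
such simple function and $g_{0,k}$ is defined by the same formula, the choice of
$\phi_0$ gives
\begin{equation}\label{eq:dual}
\int_{\R^n}T_j(f_1,\dots,f_m)f_0=
\sum_{|k|\le N}\int_{\R^n}A_k(g_{1,k},\dots,g_{m,k})\,g_{0,k}.
\end{equation}

The next two propositions collect the classical facts that we need. Let $M$ be
the Hardy--Littlewood maximal operator, and for $\omega\in\R^n$ let
$M_\omega f(x)=\sup_{R>0}\frac1R\int_0^R|f(x-r\omega)|\,dr$.

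\begin{known}[\cite{FS,GC,GM}]\label{pr:A}
Let $1<p<\infty$ in {\rm(i)--(iii)}.
\begin{enumerate}
\item[(i)] $\|M_\omega f\|_p\lesssim\|f\|_p$ uniformly in $\omega\in\R^n$.
\item[(ii)] $\|(MF_k)_k\|_{L^p(\ell^s)}\lesssim\|(F_k)_k\|_{L^p(\ell^s)}$ for
$s\in\{2,\infty\}$.
\item[(iii)] If $\phi\in C_c^\infty(\R^n)$ and
$\wh{F_k}=\phi(2^{-k}\,\cdot)\wh f$, then
$\|(F_k)_k\|_{L^p(\ell^\infty)}\lesssim\|f\|_p$. If $\phi$ vanishes near the
origin, the same holds with $\ell^2$ in place of $\ell^\infty$.
\item[(iv)] Let $0<p<\infty$ and $c>1$. For any finite family of Schwartz
functions $F_k$ with $\wh{F_k}$ supported in $\{2^k/c\le|\xi|\le c2^k\}$, one has
$\|\sum_kF_k\|_p\lesssim_c\|(F_k)_k\|_{L^p(\ell^2)}$.
\end{enumerate}
\end{known}

Part (i) is the one-dimensional maximal theorem on lines parallel to $\omega$
(it is trivial for $\omega=0$), and (ii) is the Fefferman--Stein inequality.
Parts (iii) and (iv) are standard Littlewood--Paley theory; for (iv) see
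\cite[Lemma 7.5.2(b)]{GM}. By (iii), the functions
$G_i(x)=\|(g_{i,k}(x))_{|k|\le N}\|_{\ell^{s_i}}$ satisfy, uniformly in $j$ and $N$,
\begin{equation}\label{eq:G}
\|G_i\|_{p_i}\lesssim\|f_i\|_{p_i}\qquad(0\le i\le m,\ 1<p_i<\infty).
\end{equation}

\begin{known}[Riesz--Thorin]\label{pr:B}
The logarithm of the norm of
$T_j\colon L^q\times L^{p_1}\times\dots\times L^{p_m}\to L^p$ on simple functions
is a convex function of
$(\frac1q,\frac1{p_1},\dots,\frac1{p_m})\in[0,1]^{m+1}$ on the set where $p<\infty$.
\end{known}

\begin{proof}
Since $p<1$ is allowed, we recall the standard argument. Consider two points,
with norms $B_0,B_1$ and target exponents $\gamma_0,\gamma_1$, and their convex
combination with weights $1-\tau,\tau$. Take simple inputs of norm one at the
intermediate point. If an input $h$ has exponents $r_0,r_1,r$ at these three
points, replace it by $\operatorname{sgn}(h)|h|^{r(1-z)/r_0+rz/r_1}$, or leave it
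unchanged if $r=\infty$. For each $x$, the resulting output $F(z,x)$ is entire in
$z$ and bounded on the strip $0\le\operatorname{Re}z\le1$. Moreover,
$\|F(z,\cdot)\|_{\gamma_\nu}\le B_\nu$ when $\operatorname{Re}z=\nu\in\{0,1\}$.
The harmonic measure of the strip at $\tau$ is $(1-\tau)\mu_0+\tau\mu_1$, with
$\mu_\nu$ a probability measure on the line $\operatorname{Re}z=\nu$.
Subharmonicity of $\log|F(\cdot,x)|$ and Jensen's inequality give
\[
|F(\tau,x)|\le\|F(\cdot,x)\|_{L^{\gamma_0}(\mu_0)}^{1-\tau}
\|F(\cdot,x)\|_{L^{\gamma_1}(\mu_1)}^{\tau}.
\]
By H\"older's inequality and Fubini's theorem,
$\|F(\tau,\cdot)\|_p\le B_0^{1-\tau}B_1^\tau$.
\end{proof}

The homogeneity of the kernel is exploited in the following two estimates.

\begin{prop}\label{pr:L1}
If $q=1$ and $1<p,p_1,\dots,p_m<\infty$, then \eqref{eq:goal} holds with $\delta=0$.
\end{prop}

\begin{prop}\label{pr:decay}
If $q=\infty$ and $p_i=s_i$ for $1\le i\le m$, then \eqref{eq:goal} holds with
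$\delta=1/m$.
\end{prop}

Granting them, we finish the proof of Theorem~\ref{th:main} in two steps.

\begin{claim}\label{c:bounded}
If $q=\infty$ and $1<p_1,\dots,p_m<\infty$, then \eqref{eq:goal} holds with $\delta=0$.
\end{claim}

\begin{proof}
Let $\|\Omega\|_\infty=1$. The kernel $K_k$ is $O(2^{kmn})$ and is supported in
$|y|\le2^{1-k}$, so $F_k=A_k(g_{1,k},\dots,g_{m,k})$ satisfies
$|F_k|\lesssim\prod_{i=1}^mMg_{i,k}$. Therefore
\[
\Big\|\sum_kF_k\Big\|_p\lesssim\|(F_k)_k\|_{L^p(\ell^{s_0'})}
\lesssim\prod_{i=1}^m\|(Mg_{i,k})_k\|_{L^{p_i}(\ell^{s_i})}
\lesssim\prod_{i=1}^m\|f_i\|_{p_i}.
\]
The first inequality is trivial if $0\notin E$, since then $s_0'=1$. If
$0\in E$, then $s_0'=2$ and $\wh{F_k}$ is supported in
$2^{j+k}\operatorname{supp}\phi_0$, so it is Proposition~\ref{pr:A}(iv). The
second is H\"older's inequality in $k$ and in $x$. The third follows from
Proposition~\ref{pr:A}(ii) and \eqref{eq:G}.
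\end{proof}

\begin{claim}\label{c:final}
If $1<q\le\infty$ and $t=(\frac1{p_1},\dots,\frac1{p_m})\in\mathcal H^m(q)$, then
\eqref{eq:goal} holds with some $\delta>0$.
\end{claim}

\begin{proof}
Every point of the open cube $(0,1)^m$ is a convex combination, with positive
weights, of $(\frac1{s_1},\dots,\frac1{s_m})$ and a point of the same open cube.
Interpolating Proposition~\ref{pr:decay} with Claim~\ref{c:bounded} thus settles
the case $q=\infty$, on all of $(0,1)^m$.

Let $q<\infty$. Condition \eqref{eq:H} reads
$\sum_{i\in J}(t_i-\frac1{q'})<\frac1q$, and so
$\sum_{i=1}^m(t_i-\frac1{q'})_+<\frac1q$. For small $\eta>0$, put
\[
u_i=q\big((t_i-\tfrac1{q'})_++\eta\big),\qquad
v_i=q'\big(\min(t_i,\tfrac1{q'})-\eta\big).
\]
Then $u_i>0$, $\sum_iu_i<1$, $v\in(0,1)^m$, and
\[
\big(\tfrac1q,t\big)=\tfrac1q\,(1,u)+\tfrac1{q'}\,(0,v).
\]
Proposition~\ref{pr:L1} gives a uniform bound at $(1,u)$, and we have just
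obtained exponential decay at $(0,v)$. Proposition~\ref{pr:B} completes the proof.
\end{proof}

\begin{remark*}
For $1<p,p_1,\dots,p_m<\infty$ we have bounded $T_j$ both by $\|\Omega\|_1$ and
by $2^{-\delta|j|}\|\Omega\|_\infty$. Splitting $\Omega$ at height
$2^{\delta|j|/2}$ and summing in $j$ bounds the norm of $T_\Omega$ by a multiple of
$1+\int|\Omega|\log(2+|\Omega|)\,d\sigma$. This recovers the $L\log L$ theorem of
\cite{Cen} for $T_\Omega$ and these exponents.
\end{remark*}

\section{Proof of Proposition~\ref{pr:L1}}\label{S:L1}

Put $p_0=p'$ and $\theta_0=0$. By \eqref{eq:dual}, \eqref{eq:polar} and
\eqref{eq:G}, it is enough to show that, uniformly in $\theta\in\Sp$,
\begin{equation}\label{eq:direction}
\sum_{|k|\le N}\int_0^2\int_{\R^n}\prod_{i=0}^m|g_{i,k}(x_i)|\,dx\,dr
\lesssim\prod_{i=0}^m\|G_i\|_{p_i},\qquad\text{where }x_i=x-2^{-k}r\theta_i.
\end{equation}
We may assume that $\|G_i\|_{p_i}=1$ for all $i$. For $l\in E$ let
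$a_{l,k}=|g_{l,k}|^2/G_l^2$, with $0/0=0$, so that $\sum_ka_{l,k}\le1$. Then
$|g_{l,k}|=a_{l,k}^{1/2}G_l$ for the two indices $l\in E$, while
$|g_{i,k}|\le G_i$ for the others. Bounding a geometric mean by a sum twice, we get
\begin{equation}\label{eq:pointwise}
\prod_{i=0}^m|g_{i,k}(x_i)|
\le\sum_{l\in E}a_{l,k}(x_l)\prod_{i=0}^mG_i(x_i)
\le\sum_{l\in E}\sum_{i\ne l}a_{l,k}(x_l)\,G_l(x_l)\,G_i(x_i)^{p_i/p_l'}.
\end{equation}
In the second step the weights of the geometric mean are $p_l'/p_i$, $i\ne l$,
which add up to $1$.

Fix $l$ and $i$, and take $x_l$ as the variable of integration. The contribution
of the corresponding term to the left side of \eqref{eq:direction} is
\begin{multline*}
\int_{\R^n}\sum_{|k|\le N}a_{l,k}(x)\,G_l(x)
\int_0^2G_i\big(x-2^{-k}r(\theta_i-\theta_l)\big)^{p_i/p_l'}\,dr\,dx\\
\le2\int_{\R^n}G_l\,M_{\theta_i-\theta_l}\big(G_i^{p_i/p_l'}\big)
\lesssim\|G_l\|_{p_l}\big\|G_i^{p_i/p_l'}\big\|_{p_l'}=1,
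\end{multline*}
by H\"older's inequality and Proposition~\ref{pr:A}(i). This proves
\eqref{eq:direction}. \qed

\section{Proof of Proposition~\ref{pr:decay}}\label{S:decay}

The decay comes from an estimate at a single scale.

\begin{lemma}\label{l:single}
Let $\Omega$ have mean zero and $\|\Omega\|_\infty\le1$, let $\lambda>0$, and let
$g_0,\dots,g_m$ be Schwartz functions. Suppose that $\wh{g_1},\dots,\wh{g_m}$ are
supported in the ball $B(0,2\lambda)$ and that one of them vanishes on
$B(0,\lambda/2)$. Then
\[
\Big|\int_{\R^n}A_0(g_1,\dots,g_m)\,g_0\Big|
\lesssim\min(\lambda,\lambda^{-1/m})\prod_{i=0}^m\|g_i\|_{s_i}.
\]
\end{lemma}

\begin{proof}
Suppose first that $\lambda\le4$. Since $\int K_0=0$, we may subtract
$\prod_{i=1}^mg_i(x)$ from $\prod_{i=1}^mg_i(x-y_i)$ in the definition of $A_0$.
For $|y|\le2$, Bernstein's inequality gives
$\|g_i(\cdot-y_i)-g_i\|_{s_i}\le2\|\nabla g_i\|_{s_i}\lesssim\lambda\|g_i\|_{s_i}$.
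The estimate follows by telescoping the difference of the two products and
applying H\"older's inequality.

Now let $\lambda>4$. We localize the functions in a way that barely changes their
Fourier supports. Fix a nonzero Schwartz function $\chi\ge0$ on $\R^n$ with
$\wh\chi$ supported in the unit ball. Being real analytic, $\chi$ is positive
almost everywhere, so the smooth function
\[
w(y)=\int_{\R^n}\chi(x-z)\prod_{i=1}^m\chi(x-y_i-z)\,dz,
\]
which does not depend on $x$, is strictly positive. Put $H=K_0/w$ and
$h_i^z=\chi(\cdot-z)g_i$. Writing $K_0=Hw$ and using Fubini's theorem, we obtain
\begin{equation}\label{eq:local}
\int_{\R^n}A_0(g_1,\dots,g_m)\,g_0=\int_{\R^n}I(z)\,dz,
\end{equation}
where, with $\xi=(\xi_1,\dots,\xi_m)$ and $\xi_0=-\xi_1-\dots-\xi_m$,
\[
I(z)=\int_{\R^n}\int_{\R^{mn}}H(y)\,h_0^z(x)\prod_{i=1}^mh_i^z(x-y_i)\,dy\,dx
=\int_{\R^{mn}}\wh H(\xi)\prod_{i=0}^m\wh{h_i^z}(\xi_i)\,d\xi.
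\]
The last integrand vanishes unless $|\xi|\ge\lambda/2-1\ge\lambda/4$.

The function $H$ is bounded and supported in $|y|\le2$, so $\|\wh H\|_2\lesssim1$.
Two integrations by parts in $r$ give
\[
|\wh H(\xi)|=\Big|\int_{\Sp}\Omega(\theta)\int_{1/2}^2
e^{-2\pi ir\theta\cdot\xi}\frac{\rho(r)}{r\,w(r\theta)}\,dr\,d\sigma(\theta)\Big|
\lesssim\int_{\Sp}\frac{d\sigma(\theta)}{(1+|\theta\cdot\xi|)^2}
\lesssim\frac1{|\xi|},
\]
where the last step uses $\sigma\{\theta:|\theta\cdot\xi|\le R\}\lesssim R/|\xi|$.
Hence $|\wh H|\lesssim\lambda^{-1/m}|\wh H|^{(m-1)/m}$ for $|\xi|\ge\lambda/4$.

For $0\le l\le m$, let $F_l(\xi)=\prod_{i\ne l}|\wh{h_i^z}(\xi_i)|$, where $i$
runs from $0$ to $m$. Then
$\prod_{i=0}^m|\wh{h_i^z}(\xi_i)|=\prod_{l=0}^mF_l(\xi)^{1/m}$. Any $m$ of the
variables $\xi_0,\dots,\xi_m$ are measure-preserving coordinates on $\R^{mn}$, so
$\|F_l\|_2=\prod_{i\ne l}\|h_i^z\|_2$ by Plancherel's theorem. Since
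$\frac{m-1}{2m}+\frac{m+1}{2m}=1$, H\"older's inequality yields
\begin{equation}\label{eq:holder}
\lambda^{1/m}|I(z)|\lesssim\int_{\R^{mn}}|\wh H|^{\frac{m-1}m}\prod_{l=0}^mF_l^{\frac1m}
\le\|\wh H\|_2^{\frac{m-1}m}\prod_{l=0}^m\|F_l\|_2^{\frac1m}
\lesssim\prod_{i=0}^m\|h_i^z\|_2.
\end{equation}

Finally, $z\mapsto\|h_i^z\|_2^2$ is the convolution of $|g_i|^2$ with the
integrable function $\chi(-\,\cdot)^2$. As $s_i\in\{2,\infty\}$, the $L^{s_i}$
norm of $z\mapsto\|h_i^z\|_2$ is at most $\|\chi\|_2\|g_i\|_{s_i}$. The lemma now
follows from \eqref{eq:local}, \eqref{eq:holder} and H\"older's inequality in $z$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:decay}]
We may assume that $\Omega$ has mean zero and $\|\Omega\|_\infty\le1$. Since
$\psi_1$ occurs among $\phi_1,\dots,\phi_m$, the functions $g_{i,k}(2^{-k}\,\cdot)$
satisfy the hypotheses of Lemma~\ref{l:single} with $\lambda=2^j$. Rescaling does
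not change the constant, because $\sum_{i=0}^m1/s_i=1$. Thus \eqref{eq:dual} gives
\[
\Big|\int_{\R^n}T_j(f_1,\dots,f_m)f_0\Big|
\lesssim2^{-|j|/m}\sum_{|k|\le N}\prod_{i=0}^m\|g_{i,k}\|_{s_i}.
\]
For $i\notin E$ we have $\|g_{i,k}\|_\infty\lesssim\|f_i\|_\infty$. For the two
indices $l\in E$, Plancherel's theorem gives
$\sum_k\|g_{l,k}\|_2^2\lesssim\|f_l\|_2^2$. By the Cauchy--Schwarz inequality, the
sum on the right is therefore $\lesssim\prod_{i=0}^m\|f_i\|_{s_i}$. Since
$s_0=p'$, the proposition follows by duality.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} A.~Bhojak and S.~Shrivastava,
\emph{An alternate approach to bilinear rough singular integrals},
arXiv:2508.19181.

\bibitem{BH} E.~Buri\'ankov\'a and P.~Honz\'ik,
\emph{Rough maximal bilinear singular integrals},
Collect. Math. \textbf{70} (2019).

\bibitem{CZ} A.~P.~Calder\'on and A.~Zygmund,
\emph{On singular integrals}, Amer. J. Math. \textbf{78} (1956).

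\bibitem{CDY} M.~Cao, B.~Du and K.~Yabuta,
\emph{Multi-scale analysis for multilinear operators}, arXiv:2610.16088.

\bibitem{Cen} X.~Cen,
\emph{Sharp logarithmic bounds and endpoint estimates for multilinear rough
singular integral operators}, arXiv:2612.01785.

\bibitem{CM} R.~R.~Coifman and Y.~Meyer,
\emph{On commutators of singular integrals and bilinear singular integrals},
Trans. Amer. Math. Soc. \textbf{212} (1975).

\bibitem{DS} G.~Dosidis and L.~Slav\'ikov\'a,
\emph{Multilinear singular integrals with homogeneous kernels near $L^1$},
Math. Ann. \textbf{389} (2024).

\bibitem{DR} J.~Duoandikoetxea and J.~L.~Rubio de Francia,
\emph{Maximal and singular integral operators via Fourier transform estimates},
Invent. Math. \textbf{84} (1986).

\bibitem{FS} C.~Fefferman and E.~M.~Stein,
\emph{Some maximal inequalities}, Amer. J. Math. \textbf{93} (1971).

\bibitem{GC} L.~Grafakos, \emph{Classical Fourier Analysis}, 3rd ed., Springer, 2014.

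\bibitem{GM} L.~Grafakos, \emph{Modern Fourier Analysis}, 3rd ed., Springer, 2014.

\bibitem{GHH} L.~Grafakos, D.~He and P.~Honz\'ik,
\emph{Rough bilinear singular integrals}, Adv. Math. \textbf{326} (2018).

\bibitem{GHHP1} L.~Grafakos, D.~He, P.~Honz\'ik and B.~J.~Park,
\emph{Initial $L^2\times\dots\times L^2$ bounds for multilinear operators},
Trans. Amer. Math. Soc. \textbf{376} (2023).

\bibitem{GHHP2} L.~Grafakos, D.~He, P.~Honz\'ik and B.~J.~Park,
\emph{Multilinear rough singular integral operators},
J. Lond. Math. Soc. \textbf{109} (2024); arXiv:2207.00764.

\bibitem{GHS} L.~Grafakos, D.~He and L.~Slav\'ikov\'a,
\emph{$L^2\times L^2\to L^1$ boundedness criteria}, Math. Ann. \textbf{376} (2020).

\bibitem{GT} L.~Grafakos and R.~H.~Torres,
\emph{Multilinear Calder\'on--Zygmund theory}, Adv. Math. \textbf{165} (2002).

\bibitem{HP} D.~He and B.~J.~Park,
\emph{Improved estimates for bilinear rough singular integrals},
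Math. Ann. \textbf{386} (2023); arXiv:2104.14137.

\bibitem{KMT} T.~Kato, A.~Miyachi and N.~Tomita,
\emph{Boundedness of multilinear pseudo-differential operators of $S_{0,0}$-type
in $L^2$-based amalgam spaces},
J. Math. Soc. Japan \textbf{73} (2021); arXiv:1908.11641.

\bibitem{KS} C.~E.~Kenig and E.~M.~Stein,
\emph{Multilinear estimates and fractional integration},
Math. Res. Lett. \textbf{6} (1999).

\end{thebibliography}

\end{document}
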